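\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Cred}{C^{*}_{red}(G)}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Local estimates and the analytic index]{Local estimates and the
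analytic index for proper groupoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Paterson's analytic index for an invariant
elliptic family of $L^{m}_{\rho,\de}$-operators on a proper, $G$-compact,
$C^{\infty,0}$ $G$-space. Boundedness, compactness and the Fredholm property
all come from integrating one local inequality over the groupoid.
\end{abstract}

\maketitle

\section{Introduction}

Connes (\cite[p.151]{Connesbook}) has proposed a common setting for many index
theorems, in which a groupoid $G$ acts properly on a manifold $X$ carrying an
invariant elliptic family $D$ of pseudodifferential operators. Before a theorem
can be stated in this setting, $D$ has to be given an analytic index in
$K_{0}(\Cred)$. Paterson did this in \cite{Pat} for continuous family groupoids,
$G$-compact $C^{\infty,0}$ $G$-spaces and H\"ormander's classes
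$L^{m}_{\rho,\de}$. His result is that an invariant family of order $0$ acts as
an adjointable operator between Hilbert $\Cred$-modules, that this operator is
compact if the order is negative and is invertible modulo compact operators if
the family is elliptic, and that the resulting $K$-class depends only on the
principal symbol. Families of other orders are reduced to order $0$.

The purpose of this paper is to give a simpler proof of that result
(Theorems~\ref{th:main} and \ref{th:index}). The earlier proofs, both for groups
(\cite{CoMos,Kasp16,Kasp24}) and for groupoids (\cite{jsrc,Pat,LMN}), work with
operators. They construct an invariant parametrix, and use separate arguments to
show that it is bounded and that its remainders are compact. We work with
inequalities instead. Over a compact part of $X$, boundedness, compactness and
the Fredholm property have three classical counterparts: $L^{2}$-continuity,
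Rellich's lemma and the elliptic a priori estimate. Each of these can be put in
the form
\[
\norm{cAf}^{2}\leq \norm{\chi Bf}^{2}+\eps\norm{\chi f}^{2}
+\sum_{j=1}^{n}|(\eta_{j},f)|^{2},
\]
where $A,B$ are invariant, $c,\chi$ are cut-off functions and the $\eta_{j}$ are
compactly supported sections. Apply this to all the translates of $f$ and
integrate. The cut-off functions become constants, the last sum becomes a finite
rank module operator $\Theta$, and the outcome is
\[
A^{*}A\leq MB^{*}B+\eps M+\Theta .
\]
The choice $(A,B)=(D,0)$ gives boundedness and compactness, and the choice
$(A,B)=(1,D)$ gives the Fredholm property. So in order $0$, no operator is
averaged, no global parametrix is constructed and no asymptotic series is
summed. Further, the $\eta_{j}$ are constant along the base in local
coordinates, so that a calculus of continuously varying symbols is not needed.

Several of the ideas used here are known. The cut-off functions are those of
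Connes and Moscovici (\cite{CoMos}). The closest earlier result is Kasparov's
lemma (\cite[Lemma 5.3]{Kasp16}) that, for a group, the average of a positive,
compactly supported operator is positive on the Hilbert module; he uses it to
prove boundedness. Our Proposition~\ref{prop:int} is a groupoid version of that
lemma for quadratic forms. What we add is the use of this one inequality, with
the terms $(\eta_{j},f)$ included, for the whole theorem. The sections $e_{w}$
of \S 5 are the ``ket'' vectors of Meyer (\cite{Meyer}; see also
\cite{Cointeg}). For Banach spaces, it is classical that the Fredholm property
follows from a priori estimates for an operator and its adjoint
(\cite[\S 19.1]{Hor}).

Sections 2 and 3 fix the notation for continuous families and groupoid actions.
The local estimates are proved in \S 4 and are integrated in \S 5. The final
section compares the proof with earlier ones. No result of \cite{Pat} is assumed.
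We quote only three facts about single operators on $\R^{k}$ (listed in \S 4),
Rellich's lemma, and the elements of groupoid $C^{*}$-algebras, Hilbert modules
and $KK$-theory.

\section{Continuous families of manifolds}

Locally compact spaces are second countable and Hausdorff throughout, and inner
products are linear in the second variable.

Let $T$ be locally compact and $W$ be open in $\R^{k}$. A function on an open
subset of $T\x W$ is $C^{\infty,0}$ if all of its derivatives in the
$W$-variables exist and are jointly continuous. A \emph{continuous family of
manifolds} (\cite{families}) is a locally compact space $X$, with a continuous
open surjection $p:X\to T$ and a maximal atlas of fiber preserving charts
$U\cong p(U)\x W$ whose transition maps are $C^{\infty,0}$. The set $W$ need not
be connected. We write $X^{u}=p^{-1}(u)$ and
$K*K=\{(x,y)\in K\x K:p(x)=p(y)\}$. The $C^{\infty,0}$ vector bundles, metrics
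and partitions of unity are defined and constructed as for manifolds, and $TX$
is the tangent bundle along the fibers. A continuous map $q:Z\to T$ pulls $X$
back to a continuous family $q^{*}X$ over $Z$. For $U$ open in $X$, let $\cT(U)$
be the set of real-valued functions in $C_{c}^{\infty,0}(U)$.

A \emph{smooth system of measures} is a family of measures $\mu^{u}$ on the
$X^{u}$ given in each chart by a positive $C^{\infty,0}$ density. Given such a
system and a hermitian bundle $E$, we write $(\cdot,\cdot)$ and $\norm{\cdot}$
for the inner product and norm of $L^{2}(X^{u},E)$. If an orthonormal frame over
a chart is divided by the square root of the density, then $(\cdot,\cdot)$
becomes the standard inner product on $W$. Whenever operators are written in a
chart, the chart is understood to come with such frames.

We will use the following elementary fact without comment. If $h$ is continuous
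on $q^{*}X$ and has compact support over each compact subset of $Z$, then
$z\to\int h(z,x)\,d\mu^{q(z)}(x)$ is continuous. (Approximate $h$, locally in
$z$, by sums of products $h_{1}(z)h_{2}(x)$.) The same is true for a Haar system
in place of $\{\mu^{u}\}$.

\begin{lemma}\label{lemma:pairs}
Let $K\subset X$ be compact. There exist $\phi_{1},\dots,\phi_{n}\in\cT(X)$,
with sum $1$ near $K$, such that whenever some fiber meets both $\supp\phi_{i}$
and $\supp\phi_{j}$, the two supports lie in a common chart.
\end{lemma}
\begin{proof}
Two distinct points of a fiber lie in a common chart: take disjoint charts
around them with the same base and with bounded $W$'s, and translate one $W$ away
from the other. So if $K'$ is a compact neighborhood of $K$, the sets $U\x U$,
with $U$ a chart, cover the compact set $K'*K'$. Give $X$ a metric, and choose
the $\phi_{i}$ with supports in $K'$ of diameter less than a Lebesgue number of
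this cover.
\end{proof}

\section{Proper groupoid actions}

Let $G$ be a locally compact groupoid with unit space $G^{0}$, range and source
maps $r,s$, and a left Haar system $\{\la^{u}\}$ on the fibers $G^{u}=r^{-1}(u)$
(\cite{rg}). This covers the continuous family groupoids of \cite{Pat}. Indeed,
on such a groupoid, the left translates of a continuous metric on
$\bigcup_{u}T_{u}G^{u}$ are Riemannian metrics on the $G^{u}$ whose volumes form
a Haar system. No smooth structure on $G$ will be used below.

A \emph{$C^{\infty,0}$ $G$-space} is a continuous family $(X,p)$ over $G^{0}$
with an action of $G$ for which $(g,x)\to(g,gx)$ is a $C^{\infty,0}$
diffeomorphism from $s^{*}X$ onto $r^{*}X$. For a \emph{$C^{\infty,0}$ $G$-vector
bundle}, one asks that this map lift to a $C^{\infty,0}$ linear action. For the
rest of the paper, $X$ is a $C^{\infty,0}$ $G$-space which is \emph{proper} (the
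map $(g,x)\to(gx,x)$ is proper) and \emph{$G$-compact} ($X=GK$ for some compact
$K$), and $E,F$ are $C^{\infty,0}$ $G$-vector bundles over $X$.

For $\chi\in C_{c}(X)$, put
\[
N_{\chi}(x)=\int|\chi(g^{-1}x)|^{2}\,d\la^{p(x)}(g).
\]

\begin{proposition}\label{prop:cut}
Each $N_{\chi}$ is continuous, invariant and bounded. There exist finitely many
charts $V_{i}$ and functions $c_{i}\in\cT(V_{i})$ such that
$\sum_{i}N_{c_{i}}=1$.
\end{proposition}
\begin{proof}
By properness, when $x$ stays in a compact set the integrand vanishes for $g$
outside a compact set. So $N_{\chi}$ is continuous, and differentiation under the
integral shows that it is $C^{\infty,0}$ if $\chi$ is. It is invariant because
$\{\la^{u}\}$ is, and hence bounded because $X=GK$. Choose finitely many
$\psi_{i}\in\cT(V_{i})$ with no common zero in $K$. Then
$N=\sum_{i}N_{\psi_{i}}$ is invariant and strictly positive, and we take
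$c_{i}=\psi_{i}/\sqrt{N}$.
\end{proof}

We fix these $c_{i}$. If $\gamma$ is any $C^{\infty,0}$ metric on $E$, then
\[
(v,v')\to\sum_{i}\int c_{i}(g^{-1}x)^{2}\,\gamma(g^{-1}v,g^{-1}v')\,
d\la^{p(x)}(g)\qquad(v,v'\in E^{x})
\]
is an invariant $C^{\infty,0}$ metric. So $E$, $F$ and $TX$ have invariant
metrics, and the Riemannian volumes of the fibers form an invariant smooth system
of measures. We fix any invariant metrics and any invariant smooth system
$\{\mu^{u}\}$.

For a section $f$ over $X^{s(g)}$, let $gf$ be the section $x\to g[f(g^{-1}x)]$
over $X^{r(g)}$. The map $f\to gf$ is unitary. (If $f$ is defined on all of $X$,
it is first restricted to the appropriate fiber.) The substitution $x=gy$ and
Fubini's theorem give, for $f\in C_{c}(X^{u},E)$,
\[
\int\norm{\chi\cdot g^{-1}f}^{2}\,d\la^{u}(g)=\int N_{\chi}|f|^{2}\,d\mu^{u}.
\]
Hence
\begin{equation}\label{eq:cut}
\begin{split}
\int\sum_{i}\norm{c_{i}\cdot g^{-1}f}^{2}\,d\la^{u}(g)&=\norm{f}^{2},\\
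\int\norm{\chi\cdot g^{-1}f}^{2}\,d\la^{u}(g)&\leq(\sup N_{\chi})\norm{f}^{2}.
\end{split}
\end{equation}

\section{Families of pseudodifferential operators}

Fix $\rho,\de$ with $0\leq1-\rho\leq\de<\rho$, and let $\ka=\rho-\de>0$. For
$m\in\R$, let $S^{m}$ be the Fr\'echet space of smooth matrix-valued functions $a$
on $\R^{k}\x\R^{k}$ for which all the seminorms
\[
\sup_{x,\xi}\ (1+|\xi|)^{-m+\rho|\alpha|-\de|\beta|}\,
|\partial_{\xi}^{\alpha}\partial_{x}^{\beta}a(x,\xi)|
\]
are finite. \emph{Amplitudes} $b(x,y,\xi)$ of order $m$ are defined in the same
way, with $(x,y)$ in place of $x$. The operator with amplitude $b$ is
\[
v\to(2\pi)^{-k}\iint e^{i(x-y)\cdot\xi}b(x,y,\xi)v(y)\,dy\,d\xi,
\]
and is denoted by $\Op(a)$ when $b=a(x,\xi)$. We need the following classical
facts (\cite[Chapter 2]{Kum}; see also \cite[Chapter XVIII]{Hor}).
\begin{itemize}
\item[(A)] $\Op$ is continuous from $S^{0}$ into the bounded operators on $L^{2}$.
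Hence $\norm{\Op(a)v}\leq C\norm{v}_{H^{m}}$, with one constant $C$ for all $a$ in
a bounded subset of $S^{m}$.
\item[(B)] $\Op(a)\Op(a')=\Op(aa'+a'')$, where $(a,a')\to a''$ is a continuous
bilinear map $S^{m}\x S^{m'}\to S^{m+m'-\ka}$.
\item[(C)] The operator with amplitude $b$ of order $m$ is $\Op(b(x,x,\xi)+a')$,
where $b\to a'$ is a continuous linear map into $S^{m-\ka}$. This applies in
particular to $\Op(a)^{*}$, which has amplitude $a(y,\xi)^{*}$.
\end{itemize}

Suppose that the operators $A^{u}$ have kernels supported in $K*K$, where $K$ is a
compact subset of a chart $U$. They can then be regarded as operators on $\R^{k}$,
and we write $\si_{U}(A)$ for the family of their symbols
$e^{-ix\cdot\xi}A^{u}(e^{ix\cdot\xi})$. For families of symbols bounded in
$S^{m}$, we write $a\equiv a'$ if $a-a'$ is bounded in $S^{m-\ka}$. For example,
$\si_{U}(\phi A\psi)\equiv\phi\psi\,\si_{U}(A)$ for $C^{\infty,0}$ functions
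$\phi,\psi$, by (B).

\begin{definition}\label{def:fam}
A \emph{family of order $m$} is a collection $D=\{D^{u}\}$ of continuous linear
maps $C_{c}^{\infty}(X^{u},E)\to C^{\infty}(X^{u},F)$ such that:
\begin{itemize}
\item[(i)] $\si_{U}(\phi D\phi)$ is bounded in $S^{m}$, for every chart $U$ and
every $\phi\in\cT(U)$;
\item[(ii)] $u\to(e'^{\,u},D^{u}e^{u})$ is continuous, for all
$e\in C_{c}^{\infty,0}(X,E)$ and $e'\in C_{c}^{\infty,0}(X,F)$.
\end{itemize}
It is \emph{elliptic} if, whenever $\phi=1$ near a compact set $K\subset U$, there
are $C,R$ such that $a=\si_{U}(\phi D\phi)$ is invertible, with
$|a^{-1}|\leq C|\xi|^{-m}$, over $K$ for $|\xi|\geq R$. It is \emph{proper} if the
closure in $X*X$ of the union of the supports of its kernels projects properly to
each factor. It is \emph{invariant} if $gD^{s(g)}g^{-1}=D^{r(g)}$ for all $g$. The
set of proper invariant families of order $m$ is denoted by $\Psi^{m}(X;E,F)$.
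\end{definition}

This class contains the families of \cite{Pat}. Those are given in every chart by
amplitudes that depend continuously on $u$. By (C), the symbols
$\si_{U}(\phi D\phi)$ are then continuous from $G^{0}$ into $S^{m}$, with compact
support in $u$. This gives (i) and, with Lemma~\ref{lemma:pairs}, (ii).
Ellipticity has the same meaning as there, a lower bound for a matrix symbol being
read as a bound for its inverse.

Note that if $\phi,\psi\in\cT(U)$, then $\phi D\psi=\phi(\theta D\theta)\psi$ for a
suitable $\theta\in\cT(U)$. So (i) controls $\phi D\psi$ as well.

\begin{lemma}\label{lemma:basic}
Let $D$ be a proper family of order $m$. Then $D$ maps $C_{c}^{\infty,0}(X,E)$ into
$C_{c}^{\infty,0}(X,F)$. The formal adjoint $D^{*}$ is a proper family of order
$m$, and is elliptic or invariant if $D$ is. For $\phi\in\cT(X)$, the commutator
$[D,\phi]$ is a proper family of order $m-\ka$.
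\end{lemma}
\begin{proof}
By properness and Lemma~\ref{lemma:pairs}, $De$ is a finite sum of terms
$\phi_{i}D\phi_{j}e$ with $\phi_{i},\phi_{j}$ supported in a common chart. As $u$
varies, such a term stays in a bounded, hence relatively compact, subset of
$C^{\infty}(\R^{k})$ by (i), and it is continuous as a distribution by (ii). So it
is continuous in $C^{\infty}(\R^{k})$. For the other assertions, let
$\theta\in\cT(U)$. Then $\si_{U}(\theta D^{*}\theta)\equiv
\si_{U}(\theta D\theta)^{*}$ by (C), and (B) applies to
$\theta[D,\phi]\theta=[\theta D\theta,\phi]$. The conditions of continuity,
properness and invariance are clear.
\end{proof}

We now come to the local estimates. In them, $f$ ranges over all of the spaces
$C_{c}^{\infty}(X^{u},E)$, and nothing else depends on $u$. Call a function
$q(f)\geq0$ \emph{negligible} if there is a $\chi\in C_{c}(X)$ such that, for every
$\eps>0$, there exist $\eta_{1},\dots,\eta_{n}\in C_{c}(X,E)$ with
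\[
q(f)\leq\eps\norm{\chi f}^{2}+\sum_{j=1}^{n}|(\eta_{j},f)|^{2}
\qquad\text{for all }f.
\]
Since $|\chi|$ can be increased at will, finite sums and positive multiples of
negligible functions are negligible.

\begin{proposition}\label{prop:loc}
Let $D$ be a proper family of order $m$, $U$ be a chart and $c\in\cT(U)$.
\begin{itemize}
\item[(i)] If $m=0$, then $\norm{cDf}\leq\norm{\chi f}$ for some $\chi\in C_{c}(X)$.
\item[(ii)] If $m<0$, then $\norm{cDf}^{2}$ is negligible.
\item[(iii)] If $m=0$ and $D$ is elliptic, then
$\norm{cf}^{2}\leq\norm{\chi Df}^{2}+q(f)$ for some $\chi\in C_{c}(X)$ and some
negligible $q$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that $\norm{\psi f}_{H^{t}}^{2}$ is negligible when $t<0$ and
$\psi\in\cT(V)$ for a chart $V$. Let $\Omega\subset\R^{k}$ be a closed ball
containing the supports of all the $\psi^{u}$. By Rellich's lemma, the inclusion
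$L^{2}(\Omega)\to H^{t}(\R^{k})$ is compact. Approximating it by an operator of
finite rank, we obtain continuous $v_{1},\dots,v_{n}$ on $\Omega$ such that
\[
\norm{v}_{H^{t}}^{2}\leq\eps\norm{v}^{2}+\sum_{j}|(v_{j},v)|^{2}
\qquad(v\in L^{2}(\Omega)).
\]
Now take $v=\psi f$, $\chi=\psi$ and $\eta_{j}=\psi v_{j}$.

By properness and Lemma~\ref{lemma:pairs}, $cD$ is a finite sum of terms
$c\phi_{i}D\phi_{j}$ with $\phi_{i},\phi_{j}$ supported in a common chart. In that
chart, $\norm{c\phi_{i}D\phi_{j}f}\leq C\norm{\phi_{j}f}_{H^{m}}$ by (A). This
proves (i) and (ii).

For (iii), choose $\phi,\psi\in\cT(U)$ with $\phi=1$ near $\supp c$ and $\psi=1$ on
$\supp\phi$. Let $a=\si_{U}(\phi D\phi)$, and let $R$ be as in
Definition~\ref{def:fam} for $K=\supp c$. Let $\omega(\xi)$ be smooth, equal to $0$
for $|\xi|\leq R+1$ and to $1$ for large $|\xi|$. The derivatives of $a^{-1}$ are
sums of products of $a^{-1}$ and derivatives of $a$, so that $b=c\,\omega\,a^{-1}$
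is bounded in $S^{0}$. By (B), $\Op(b)\,\phi D\phi=c+\Op(a')$ with $a'$ bounded in
$S^{-\ka}$. Apply this to $\psi f$, and write
$\phi D\phi f=\phi^{2}Df+\phi[D,\phi]f$. By (A),
\[
\norm{cf}^{2}\leq C\big(\norm{\phi^{2}Df}^{2}+\norm{\phi[D,\phi]f}^{2}
+\norm{\psi f}_{H^{-\ka}}^{2}\big).
\]
The second term is negligible by (ii) and Lemma~\ref{lemma:basic}, and the third by
the first paragraph.
\end{proof}

The rest of this section is needed only for families of order $m\neq0$. The next
lemma is the usual change of variables argument (cf.\ \cite[\S 4]{Shubin}), which
we include in order to record its uniformity.

\begin{lemma}\label{lemma:chart}
Let $U,V$ be charts of a continuous family $Y$, let $K\subset U\cap V$ be compact,
and let the operators $A^{t}$ have kernels supported in $K*K$. If $\si_{V}(A)$ is
bounded in $S^{m}$, then so is $\si_{U}(A)$, and $\si_{U}(A)\equiv\si_{V}(A)$ as
$\Hom(E,F)$-valued functions on $T^{*}Y$.
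\end{lemma}
\begin{proof}
Let $a=\si_{V}(A)$. Let $\tau$ be the change from $U$-coordinates to
$V$-coordinates, and $\alpha,\beta$ be the changes of frame. Near $K$, these and all
their derivatives are bounded uniformly in $t$. Take $\theta\in\cT(U\cap V)$ equal
to $1$ near $K$, and $\omega\in C_{c}^{\infty}(\R^{k})$ equal to $1$ near $0$ and
with small support. Integration by parts in $\xi$ shows that the kernels of the
$A^{t}$, multiplied by $1-\omega(z-z')$, are bounded in $C_{c}^{\infty}$. So their
symbols are bounded in every $S^{m'}$. On the support of
$\omega(z-z')\theta(z)\theta(z')$, we can write $\tau(z)-\tau(z')=J(z,z')(z-z')$,
where $J(z,z)=\tau'(z)$ and all derivatives of $J^{\pm1}$ are bounded. After the
substitution $\xi={}^{t}J^{-1}\zeta$, the remaining part of $A$ has the amplitude
\[
\omega(z-z')\theta(z)\theta(z')\,\beta(z)\,a(\tau(z),{}^{t}J^{-1}\zeta)\,
\alpha(z')\,\frac{|\det\tau'(z')|}{|\det J|}.
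\]
These amplitudes form a bounded set of order $m$, by the chain rule and the
inequality $1-\rho\leq\de$. (For the same reason, boundedness in $S^{m'}$ of a
function on $T^{*}Y$ supported over $K$ does not depend on the chart.) On $z=z'$,
the amplitude is $a$ expressed in the chart $U$. Now apply (C).
\end{proof}

Let $d(x,\xi)=(1+|\xi|_{x}^{2})^{-m/2}$, an invariant function on $T^{*}X$. We say
that $L\in\Psi^{0}(X;E,F)$ is a \emph{reduction} of $D\in\Psi^{m}(X;E,F)$ if
\begin{equation}\label{eq:red}
\si_{U}(\phi L\phi)\equiv d\,\si_{U}(\phi D\phi)
\end{equation}
for all charts $U$ and all $\phi\in\cT(U)$. The operator with principal symbol
$d\,\si(D)$, by which the index of $D$ is defined in \cite[\S 5]{Pat}, is a reduction
in this sense, since $2\rho-1\geq\ka$. The existence proof below is by the averaging
method of \cite{CoMos} and \cite{Pat}.

\begin{proposition}\label{prop:red}
Every $D\in\Psi^{m}(X;E,F)$ has a reduction $L$, and $L$ is elliptic if $D$ is. If
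$D-D'$ has order less than $m$, then any reductions of $D$ and $D'$ differ by a
family of negative order.
\end{proposition}
\begin{proof}
Everything except existence is immediate from (\ref{eq:red}). Choose
$\theta_{i}\in\cT(V_{i})$ equal to $1$ on $\supp c_{i}$, let $K_{i}=\supp\theta_{i}$,
and put
\[
P_{i}=\Op\big(d\,\si_{V_{i}}(c_{i}Dc_{i})\big)\,\theta_{i},\qquad
L^{u}f=\sum_{i}\int gP_{i}^{s(g)}g^{-1}f\,d\la^{u}(g).
\]
The symbol $\si_{V_{i}}(c_{i}Dc_{i})$ is bounded in $S^{m}$ and, by
Lemma~\ref{lemma:basic}, is $C^{\infty,0}$ for each fixed $\xi$. So by dominated
convergence, $gP_{i}g^{-1}e$ is a $C^{\infty,0}$ section over $r^{*}X$ for each
$e\in C_{c}^{\infty,0}(X,E)$. It has compact support because the action is proper.
Thus $L$ is well defined and satisfies (ii) of Definition~\ref{def:fam}. It is
invariant because $\{\la^{u}\}$ is. It is proper because its support lies in the
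union of the sets $G(K_{i}*K_{i})$.

To prove (\ref{eq:red}), fix $i$ and $\phi\in\cT(U)$. On the continuous family
$r^{*}X$ over $G$, consider the operators
\[
A^{g}=\phi\,gP_{i}g^{-1}\phi,\qquad
B^{g}=\phi\,g(c_{i}Dc_{i})g^{-1}\phi=(gc_{i})\,\phi D\phi\,(gc_{i}).
\]
Both are supported over the compact set
$\{(g,x):x\in\supp\phi,\ g^{-1}x\in K_{i}\}$. This set lies in two charts of
$r^{*}X$: the pull-back of $U$, and the chart $V=\{(g,x):g^{-1}x\in V_{i}\}$, in
which $(g,x)$ has the coordinates of $g^{-1}x$. By (B), the definition of $P_{i}$ and
the invariance of $d$, we have $\si_{V}(A)\equiv d\,\si_{V}(B)$. So by
Lemma~\ref{lemma:chart} and (B),
\[
\si_{U}(A^{g})\equiv d\,\si_{U}(B^{g})\equiv
c_{i}(g^{-1}x)^{2}\,d\,\si_{U}(\phi D\phi).
\]
The errors are bounded in $S^{-\ka}$ and vanish for $g$ outside a compact set, whose
$\la^{u}$-measure is bounded in $u$. Integrating over $G^{u}$, summing over $i$ and
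using $\sum_{i}N_{c_{i}}=1$, we obtain (\ref{eq:red}), and with it (i) of
Definition~\ref{def:fam}.
\end{proof}

\section{The analytic index}

The convolution algebra $C_{c}(G)$ has, for each $u$, a $*$-representation $\pi_{u}$
on $L^{2}(G^{u},\la^{u})$ given by
\[
(\pi_{u}(\alpha)w)(g)=\int\alpha(g^{-1}h)w(h)\,d\la^{u}(h).
\]
The algebra $\Cred$ is the completion of $C_{c}(G)$ in the norm
$\sup_{u}\norm{\pi_{u}(\alpha)}$. (Inversion carries $\pi_{u}$ to the more usual
representation on $s^{-1}(u)$.) So $\alpha\geq0$ in $\Cred$ if and only if
$(w,\pi_{u}(\alpha)w)\geq0$ for all $u$ and all $w\in C_{c}(G^{u})$.

For $e,e'\in C_{c}(X,E)$ and $\alpha\in C_{c}(G)$, define, as in \cite{Pat},
\[
\lan e,e'\ran(g)=(e^{r(g)},ge'),\qquad
(e\alpha)(x)=\int(he)(x)\,\alpha(h^{-1})\,d\la^{p(x)}(h).
\]
Then $\lan e,e'\ran\in C_{c}(G)$, by properness, and $e\alpha\in C_{c}(X,E)$. For
$w\in C_{c}(G^{u})$, let
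\[
e_{w}=\int w(h)\,he\,d\la^{u}(h)\in C_{c}(X^{u},E).
\]
Since $(g\eta,he)=\lan\eta,e\ran(g^{-1}h)$ for $\eta\in C_{c}(X,E)$ and
$g,h\in G^{u}$, we have
\begin{equation}\label{eq:ket}
(g\eta,e_{w})=\big(\pi_{u}(\lan\eta,e\ran)w\big)(g),\qquad
\norm{e_{w}}^{2}=\big(w,\pi_{u}(\lan e,e\ran)w\big).
\end{equation}
The second formula follows from the first by taking $\eta=e$ and integrating against
$\overline{w(g)}$.

\begin{proposition}\label{prop:mod}
The space $C_{c}(X,E)$ completes to a separable Hilbert $\Cred$-module $\Ga(E)$, in
which $C_{c}^{\infty,0}(X,E)$ is dense.
\end{proposition}
\begin{proof}
Since $f\to gf$ is unitary, $\lan e,e'\ran^{*}=\lan e',e\ran$. By Fubini's theorem,
\[
\lan e,e'\alpha\ran(g)=\int\lan e,e'\ran(gh)\,\alpha(h^{-1})\,d\la^{s(g)}(h)
=(\lan e,e'\ran*\alpha)(g).
\]
The inner product is positive by (\ref{eq:ket}), and is definite because
$\lan e,e\ran(u)=\norm{e^{u}}^{2}$. It follows that $(e\alpha)\alpha'$ and
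$e(\alpha*\alpha')$ are equal, since they have the same inner product with every
section. So we can complete (\cite[Chapter 1]{Lance}). If $e$ is supported in a fixed
compact set, then so is $\lan e,e\ran$, and its norm is at most $C\sup|e|^{2}$. This
gives density and separability.
\end{proof}

As usual, $\mfL$ and $\mfK$ denote the adjointable and the compact module operators,
and $\theta_{\eta,\eta}(e)=\eta\lan\eta,e\ran$. The following proposition takes us
from the local estimates to the module.

\begin{proposition}\label{prop:int}
Let $A,B$ be proper invariant families acting on the sections of $E$. Suppose that
$\chi\in C_{c}(X)$, $\eps\geq0$ and $\eta_{1},\dots,\eta_{n}\in C_{c}(X,E)$ are such
that
\begin{equation}\label{eq:local}
\sum_{i}\norm{c_{i}Af}^{2}\leq\norm{\chi Bf}^{2}+\eps\norm{\chi f}^{2}
+\sum_{j}|(\eta_{j},f)|^{2}
\end{equation}
for all $u$ and all $f\in C_{c}^{\infty}(X^{u},E)$. Let $M=\sup N_{\chi}$ and
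$\Theta=\sum_{j}\theta_{\eta_{j},\eta_{j}}$. Then for all
$e\in C_{c}^{\infty,0}(X,E)$,
\begin{equation}\label{eq:global}
\lan Ae,Ae\ran\leq M\lan Be,Be\ran+\eps M\lan e,e\ran+\lan e,\Theta e\ran.
\end{equation}
\end{proposition}
\begin{proof}
Let $w\in C_{c}(G^{u})$. The integral defining $e_{w}$ converges in
$C_{c}^{\infty}(X^{u},E)$. So by invariance, $A(g^{-1}e_{w})=g^{-1}(Ae)_{w}$ for
$g\in G^{u}$, and similarly for $B$. Put $f=g^{-1}e_{w}$ in (\ref{eq:local}) and
integrate with respect to $d\la^{u}(g)$. By (\ref{eq:cut}) and the first formula of
(\ref{eq:ket}),
\[
\norm{(Ae)_{w}}^{2}\leq M\norm{(Be)_{w}}^{2}+\eps M\norm{e_{w}}^{2}
+\sum_{j}\norm{\pi_{u}(\lan\eta_{j},e\ran)w}^{2}.
\]
Now $\lan e,\Theta e\ran=\sum_{j}\lan\eta_{j},e\ran^{*}\lan\eta_{j},e\ran$. So by the
second formula of (\ref{eq:ket}), this is the inequality obtained by applying
$(w,\pi_{u}(\cdot)w)$ to both sides of (\ref{eq:global}). As $u$ and $w$ are
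arbitrary, (\ref{eq:global}) follows.
\end{proof}

\begin{theorem}\label{th:main}
Let $D\in\Psi^{0}(X;E,F)$.
\begin{itemize}
\item[(i)] $D$ extends to an element of $\mfL(\Ga(E),\Ga(F))$, whose adjoint extends
$D^{*}$.
\item[(ii)] If $D$ has negative order, then $D\in\mfK(\Ga(E),\Ga(F))$.
\item[(iii)] If $D$ is elliptic, then it is invertible modulo compact operators.
\end{itemize}
\end{theorem}
\begin{proof}
In each case, we sum the corresponding part of Proposition~\ref{prop:loc} over
$c=c_{i}$ to get (\ref{eq:local}), and apply Proposition~\ref{prop:int}.

(i) Take $A=D$, $B=0$, $\eps=1$ and $n=0$. Then $\lan De,De\ran\leq M\lan e,e\ran$, so
that $D$ is bounded. So also is $D^{*}$. By invariance,
$\lan De,e'\ran=\lan e,D^{*}e'\ran$ for $C_{c}^{\infty,0}$ sections, and this extends
to the completions by continuity.

We can now read (\ref{eq:global}) as an operator inequality, since an adjointable
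operator $S$ is positive if $\lan e,Se\ran\geq0$ for all $e$
(\cite[Lemma 4.1]{Lance}). A dot will denote the image of an operator in
$\mfL(\Ga)/\mfK(\Ga)$, where $\Ga=\Ga(E)\oplus\Ga(F)$.

(ii) Take $A=D$ and $B=0$. For every $\eps>0$, we get $D^{*}D\leq\eps M+\Theta$, where
$\Theta$ is compact and $M$ does not depend on $\eps$. So $\|\dot D\|^{2}\leq\eps M$
for every $\eps$, and $\dot D=0$.

(iii) Take $A=1$ and $B=D$, and then $\eps=1/(2M)$. We get
\begin{equation}\label{eq:fred}
\tfrac12\leq MD^{*}D+\Theta .
\end{equation}
So $D^{*}D$ is invertible modulo $\mfK(\Ga(E))$, and $D$ is left invertible modulo
compact operators. The same argument for the elliptic family $D^{*}$ shows that $D$ is
right invertible modulo compact operators.
\end{proof}

Let $D\in\Psi^{0}(X;E,F)$ be elliptic. With $M$ and $\Theta$ as in (\ref{eq:fred}), put
\[
V=D\,(D^{*}D+M^{-1}\Theta)^{-1/2}.
\]
Then $\dot V$ is the unitary part of $\dot D$, so that $V^{*}V-1$ and $VV^{*}-1$ are
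compact. Hence
\begin{equation}\label{eq:kasp}
\left(\Ga(E)\oplus\Ga(F),\ \begin{pmatrix}0&V^{*}\\ V&0\end{pmatrix}\right),
\end{equation}
with $\Ga(E)$ even and $\Ga(F)$ odd, is a Kasparov $(\C,\Cred)$-module. Its class in
$KK(\C,\Cred)=K_{0}(\Cred)$ is unchanged by compact perturbations of $V$
(\cite[\S 17]{Black}), and so depends only on $\dot D$. This class is the
\emph{analytic index} $\ind_{a}(D)$.

\begin{theorem}\label{th:index}
Let $m\in\R$ and let $D\in\Psi^{m}(X;E,F)$ be elliptic. Then
\[
\ind_{a}(D)=\ind_{a}(L)\in K_{0}(\Cred),
\]
where $L$ is any reduction of $D$, is well defined. It is unchanged when an element of
$\Psi^{m'}(X;E,F)$, with $m'<m$, is added to $D$. In particular, it depends only on the
principal symbol of $D$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:red}, $L$ exists and is elliptic. Changing $L$, or changing $D$
by a family of lower order, alters $L$ by a family of negative order. This does not
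affect $\dot L$, by Theorem~\ref{th:main}(ii). When $m=0$, the family $D$ is its own
reduction, so the two uses of the notation $\ind_{a}$ agree.
\end{proof}

\section{Comments and examples}

\noindent
{\bf (1) The earlier proofs.}\\

In \cite{Pat}, the calculus is first developed for continuous families, including
asymptotic summation. A parametrix is constructed in it and is averaged to an invariant
pseudodifferential family. Boundedness on the fibers is proved by the almost
orthogonality argument of \cite{CoMos}, and is carried over to the module by an argument
from \cite{jsrc}. Compactness then needs the norm continuity of averaging, approximation
by finite rank families and the computation of their averages. All of these steps are
replaced here by Propositions~\ref{prop:loc} and \ref{prop:int}. We do not obtain the
invariant pseudodifferential parametrix, which the index does not require. (It is needed
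for cohomological pairings such as those of \cite{PPT}.)

For group actions, the shortest treatment that we know is Kasparov's
(\cite[\S 5]{Kasp16}, \cite[\S 2.4]{Kasp24}; see also \cite[\S 3]{Guo}). He deduces a norm
estimate for invariant operators from his positivity lemma. Compactness is then obtained by
averaging finite rank approximations, and the Fredholm property by averaging a parametrix.
In the proof above, these two further constructions have become special cases of the
positivity statement itself. Kasparov's argument also applies to the full group
$C^{*}$-algebra, while we have kept to the reduced algebra, as in \cite{Pat}.

When $X=G$, the usual method (\cite{LMN}, \cite[\S 3.1.3]{DS}) is H\"ormander's square root
argument. It is short once the invariant calculus, with its products, adjoints and symbol
sequence, has been set up, and it is again followed by a parametrix.\\

\noindent
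{\bf (2) The continuity condition.}\\

Definition~\ref{def:fam} asks only for bounded symbols and weak continuity. Apart from being
all that the proof uses, this condition is better suited to the case $\rho<1$ than continuity
in $S^{m}$. For example, $a(\xi)=\exp(i(1+|\xi|^{2})^{(1-\rho)/2})$ belongs to $S^{0}$. Over
$T=[1,2]$, the change of chart $x\to tx$ turns the constant family $\Op(a)$ into the family
with symbols $a(t\xi)$. These are bounded in $S^{0}$, but
$\sup_{\xi}|a(t\xi)-a(t'\xi)|=2$ whenever $t\neq t'$.\\

\noindent
{\bf (3) The grading.}\\

In \cite[\S 5]{Pat}, the index is defined by means of the unitary part, modulo compact
operators, of $\left(\begin{smallmatrix}0&Q\\ D&0\end{smallmatrix}\right)$, where $Q$ is a
parametrix. Since $\dot Q$ is the inverse of $\dot D$, that unitary part is the image of the
operator in (\ref{eq:kasp}). The module $\Ga(E)\oplus\Ga(F)$ is described there as ungraded and
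is then doubled. Taken literally, this would give $\ind_{a}(D)+\ind_{a}(Q)=0$. We have used the
graded reading, which is the one that gives the Fredholm index of $D$ when $G$ is trivial.\\

\noindent
{\bf (4) Groups and families.}\\

Since no smooth structure on $G$ was used, Theorems~\ref{th:main} and \ref{th:index} apply to
all second countable locally compact groups and Hausdorff \'etale groupoids. They also apply
when $G=G^{0}=T$ is a compact space and $X$ is a bundle of closed manifolds over $T$. In that
case, (\ref{eq:fred}) for $D^{*}$ provides sections $\eta_{1},\dots,\eta_{n}$ of $F$ such that
$(f,z)\to D^{t}f+\sum_{j}z_{j}\eta_{j}^{t}$ maps $L^{2}(X^{t},E)\oplus\C^{n}$ onto
$L^{2}(X^{t},F)$ for every $t$. This is the device by which Atiyah and Singer define the index
of a family in \cite{AS4}.

\begin{thebibliography}{99}

\bibitem{AS4} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators, IV},
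Ann. of Math. \textbf{93} (1971), 119--138.

\bibitem{Black} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{Cointeg} A. Connes, \emph{Sur la th\'eorie non commutative de l'int\'egration},
Lecture Notes in Math. \textbf{725}, Springer, 1979, 19--143.

\bibitem{Connesbook} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CoMos} A. Connes and H. Moscovici, \emph{The $L^{2}$-index theorem for homogeneous
spaces of Lie groups}, Ann. of Math. \textbf{115} (1982), 291--330.

\bibitem{DS} C. Debord and G. Skandalis, \emph{Lie groupoids, pseudodifferential calculus and
index theory}, arXiv:1907.05258.

\bibitem{Guo} H. Guo, \emph{Index of equivariant Callias-type operators and invariant metrics
of positive scalar curvature}, arXiv:1803.05558.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III},
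Springer, 1985.

\bibitem{Kasp16} G. Kasparov, \emph{Elliptic and transversally elliptic index theory from the
viewpoint of $KK$-theory}, J. Noncommut. Geom. \textbf{10} (2016), 1303--1378.

\bibitem{Kasp24} G. Kasparov, \emph{Coarse pseudo-differential calculus and index theory on
manifolds with a tangent Lie structure}, arXiv:2409.19002.

\bibitem{Kum} H. Kumano-go, \emph{Pseudo-differential operators}, MIT Press, 1981.

\bibitem{Lance} E. C. Lance, \emph{Hilbert $C^{*}$-modules}, Cambridge University Press, 1995.

\bibitem{LMN} R. Lauter, B. Monthubert and V. Nistor, \emph{Pseudodifferential analysis on
continuous family groupoids}, Doc. Math. \textbf{5} (2000), 625--655.

\bibitem{Meyer} R. Meyer, \emph{Generalized fixed point algebras and square-integrable group
actions}, J. Funct. Anal. \textbf{186} (2001), 167--195.

\bibitem{families} A. L. T. Paterson, \emph{Continuous family groupoids}, Homology Homotopy
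Appl. \textbf{2} (2000), 89--104.

\bibitem{jsrc} A. L. T. Paterson, \emph{The analytic index for proper, Lie groupoid actions},
Contemp. Math. \textbf{282} (2001), 115--135; arXiv:0704.2799.

\bibitem{Pat} A. L. T. Paterson, \emph{The equivariant analytic index for proper groupoid
actions}, arXiv:0704.2797.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, \emph{The transverse index theorem for
proper cocompact actions of Lie groupoids}, arXiv:1301.0479.

\bibitem{rg} J. Renault, \emph{A groupoid approach to $C^{*}$-algebras}, Lecture Notes in
Math. \textbf{793}, Springer, 1980.

\bibitem{Shubin} M. A. Shubin, \emph{Pseudodifferential operators and spectral theory},
Springer, 1987.

\end{thebibliography}

\end{document}
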